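\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\aft}{\mathrm{aft}}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\gauss}{\mathcal{N}(0,1)}

\title[The major index without hook formulas]{Normal fluctuations of the major index\\ without hook formulas}
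\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative central limit theorem for the major index of a random linear extension of any naturally labeled poset on which this statistic is symmetrically distributed, and of any labeled poset with sublinear height. As a consequence, the Billey--Konvalinka--Swanson classification of the limit laws for standard tableaux holds for Young diagrams of every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Major index of a random linear extension}

\subsection{Labeled posets and linear extensions}
Let $P$ be a poset with $n$ elements. We write $u\lessdot v$ if $v$ covers $u$, and we then call the pair $(u,v)$ a \emph{cover}. A \emph{linear extension} of $P$ is a list $w=w_1\cdots w_n$ of its elements in which $u$ precedes $v$ whenever $u<v$. A \emph{labeling} is a bijection $\omega:P\to\{1,\ldots,n\}$, and it is \emph{natural} if it is increasing. The \emph{major index} of $w$ is
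$$\maj(w)=\sum_{i\,:\,\omega(w_i)>\omega(w_{i+1})} i .$$
For instance, the zigzag poset $1\lessdot 3\gtrdot 2\lessdot 4$ has the five linear extensions
$$1234,\quad 2134,\quad 2413,\quad 1243,\quad 2143,$$
with major indices $0,1,2,3,4$. Throughout the paper, $w$ is a uniform random linear extension, and we set
$$\sigma^2=\var(\maj(w))\qquad;\qquad \maj^*=\frac{\maj(w)-\E[\maj(w)]}{\sigma},$$
the second notation being used only if $\sigma>0$. The letter $C$ denotes universal constants, whose value may change from line to line.

A \emph{$(P,\omega)$-partition} is a map $f:P\to\N=\{0,1,\ldots\}$ such that $f(u)\geq f(v)$ for every cover $u\lessdot v$, with strict inequality if $\omega(u)>\omega(v)$. By a theorem of Stanley \cite[Section 3.15]{Sta12},
\begin{equation}
\sum_{f}q^{\sum_u f(u)}=\frac{\sum_w q^{\maj(w)}}{(1-q)(1-q^2)\cdots(1-q^n)}.\label{eq:stanley}
\end{equation}
In particular, all the natural labelings of $P$ yield the same distribution.

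\subsection{Hook formulas and their limit theorems}
A \emph{Young diagram of dimension $d$} is a finite lower set $\lambda$ of $\N^d$. We view it as a naturally labeled poset for the \emph{reverse} coordinatewise order, so that the origin is the greatest element. Its linear extensions are the standard tableaux with shape $\lambda$, read from the boundary towards the origin. We denote by $\aft(\lambda)$ the number of cells of $\lambda$ outside a coordinate axis that contains the most cells.

If $d=2$, then \eqref{eq:stanley} enumerates reverse plane partitions, and one has the $q$-hook formula
$$\sum_w q^{\maj(w)}=\frac{\prod_{i=1}^n(1-q^i)}{\prod_{u\in\lambda}(1-q^{h(u)})},$$
where $h(u)$ is the hook length of $u$. Up to a translation, this is the distribution of the usual major index of a standard tableau \cite[Sections 7.21 and 7.22]{Sta99}. Its limit laws were determined in \cite{BKS20}.

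\begin{theorem}[Billey--Konvalinka--Swanson]\label{thm:BKS}
Along a sequence of two-dimensional Young diagrams with sizes $n\to\infty$, the variable $\maj^*$ converges in law to $\gauss$ if and only if $\aft(\lambda)\to\infty$. If $\aft(\lambda)=r\geq1$ is fixed, then the limit is the standardized sum of $r$ independent uniform variables.
\end{theorem}

For diagrams whose first row and first column are not too long, M\'eliot and Nikeghbali \cite{MN22} obtained a Berry--Esseen bound of order $n^{-1/2}$ and strong large deviation estimates. Starting from the $q$-hook formula for forests \cite{BW89}, Billey and Swanson \cite{BS22} proved asymptotic normality for forests in which the longest chain contains a proportion of the elements bounded away from $1$.

In all these works, the cumulants of the major index are read on a product formula. Most posets have no such formula. In particular, none is known for Young diagrams of dimension $d\geq3$, where even MacMahon's conjectural product for solid partitions is false \cite{ABMM67}. To our knowledge, the problem of finding the limit laws of the major index was open for these diagrams, and there was no general normality theorem outside the families with an explicit generating function.

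\subsection{Posets with a symmetric major index}
A hook formula forces the distribution of $\maj(w)$ to be symmetric about its mean. We shall see that this symmetry is the only structure needed for a central limit theorem.

The \emph{depth} $\delta(u)$ of $u\in P$ is the largest number of elements in a chain lying strictly above $u$. The \emph{height} $H$ of $P$ is the largest number of elements in a chain. One says that $P$ satisfies the \emph{$\delta$-chain condition} if
$$\delta(u)=\delta(v)+1\quad\text{for every cover }u\lessdot v.$$
For a natural labeling, this condition holds if and only if the distribution of $\maj(w)$ is symmetric \cite[Section 3.15]{Sta12}. It is satisfied by all graded posets, by forests with their roots on top, by Proctor's $d$-complete posets \cite{Pro99}, and by Young diagrams of any dimension.

If $p_j$ is the number of elements with depth $j$, we set
$$K=\sum_{j=0}^{H-1}(p_j-1)\,(n-j)^2 .$$
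For the zigzag above, $p_0=p_1=2$ and $K=25$.

\subsection{Main results and plan of the proofs}
We denote by $\dW(X,Y)$ the Wasserstein distance, that is the supremum of $|\E[h(X)]-\E[h(Y)]|$ over $1$-Lipschitz functions $h$.

\begin{main}[Symmetry implies normality]\label{main:symmetric}
Let $P$ be a naturally labeled poset which satisfies the $\delta$-chain condition and is not a chain. Then
$$\frac{K}{1215}\leq\sigma^2\leq\frac K2\qquad\text{and}\qquad \dW(\maj^*,\gauss)\leq C\left(\frac n\sigma\right)^{1/3}.$$
\end{main}

\begin{main}[Standard tableaux in every dimension]\label{main:young}
For any Young diagram $\lambda$ of any dimension with $\aft(\lambda)\geq1$,
$$\dW(\maj^*,\gauss)\leq C\,\aft(\lambda)^{-1/6}.$$
Moreover, Theorem \ref{thm:BKS} holds for all sequences of Young diagrams with sizes $n\to\infty$, the dimension being arbitrary and allowed to vary.
\end{main}

When there is no long chain, the assumptions of symmetry and of natural labeling can both be removed.

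\begin{main}[Posets with sublinear height]\label{main:short}
For any labeled poset with $\sigma>0$,
$$\left|\sigma^2-\frac{n^3}{36}\right|\leq C\,n^{5/2}H^{1/2}\qquad\text{and}\qquad\dW(\maj^*,\gauss)\leq C\sqrt{\frac Hn}.$$
Along any sequence of labeled posets with $H=o(n)$, and for $0<x<\frac14$,
$$\frac1n\log\PP\big[\maj(w)-\E[\maj(w)]\geq xn^2\big]\to-\sup_{h\in\R}\left(hx-\int_0^1\log\frac{\sinh(th/2)}{th/2}\,dt\right).$$
\end{main}

\begin{remark}
The sufficient condition $\sigma/n\to\infty$ given by Theorem \ref{main:symmetric} cannot be replaced by a constant lower bound on $\sigma/n$, as is shown by the diagrams with fixed aft. We prove that it is necessary for Young diagrams, but we do not classify the limit laws of general posets when it fails. The rates are not claimed to be optimal.
\end{remark}

The proofs are organized as follows.
\begin{itemize}
\item From the Pr\'ekopa theorem, we deduce a variance inequality for sums over the covers that are adjacent in $w$ (Subsection \ref{sub:prekopa}). The use of convex geometry to get inequalities on linear extensions goes back to Stanley \cite{Sta81}.
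\item This inequality survives the contraction of covers. By contracting random covers, we get the concentration of sums over triples of consecutive letters, in any poset (Subsection \ref{sub:triples}). This is the main step. It is in the spirit of the pinning and localization arguments of \cite{Mon08,CE22}.
\item After a relabeling due to Br\"and\'en \cite{Bra04}, the major index is a sum of terms which are antisymmetric under adjacent transpositions. Stein's method then reduces Theorem \ref{main:symmetric} to the previous step (Subsections \ref{sub:stein} and \ref{sub:proofA}). For descents of uniform permutations, this method was applied by Fulman \cite{Ful04}.
\item Theorems \ref{main:young} and \ref{main:short} are proved in Subsections \ref{sub:proofB} and \ref{sub:proofC}.
\end{itemize}

\section{Consecutive letters of a linear extension}
In this section, $P$ is an arbitrary poset, and no labeling is involved.

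\subsection{Jumps and longest chains}
A position $i\in\{1,\ldots,n-1\}$ is a \emph{jump} of $w$ if $w_i$ and $w_{i+1}$ are incomparable, and $j_i$ denotes the indicator of this event. If $i$ is not a jump, then $(w_i,w_{i+1})$ is a cover, and we say that this cover is \emph{tight} at position $i$.

Let $\pos(u)$ be the position of $u$ in $w$, and set $y(u)=n-\delta(u)$, so that $\pos(u)\leq y(u)$. We fix a longest chain $\Gamma$. It has one element of each depth, hence
$$K=\sum_{u\notin\Gamma}y(u)^2.$$
For a cover $F=(u,v)$, we set $y_F=y(v)$ and
$$U_F(w)=\begin{cases}i\,y_F&\text{if $F$ is tight at position $i$},\\0&\text{if $F$ is not tight},\end{cases}\qquad\qquad\overline U_F=y_F(y_F-1)\,\one_{u,v\in\Gamma}.$$

\begin{lemma}\label{lem:deterministic}
Every linear extension satisfies
$$\sum_i i(i+1)\,j_i\leq2K\quad;\quad\sum_{u\in P}\pos(u)\,(y(u)-\pos(u))\leq K\quad;\quad\sum_F|U_F-\overline U_F|\leq5K.$$
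\end{lemma}

\begin{proof}
Call $i$ exceptional if $w_i\notin\Gamma$ or $w_{i+1}\notin\Gamma$. The sum of $i(i+1)$ over the exceptional positions is at most $2\sum_{u\notin\Gamma}\pos(u)^2\leq2K$. Jumps are exceptional, whence the first inequality.

If $c\in\Gamma$, then $y(c)-\pos(c)$ is the number of elements outside $\Gamma$ that come after $c$. Therefore, $\Gamma$ contributes at most $\sum_{u\notin\Gamma}\pos(u)^2/2\leq K/2$ to the second sum. An element $u\notin\Gamma$ contributes at most $y(u)^2/4$.

For the covers included in $\Gamma$, we have $U_F\leq\overline U_F$, $\sum\overline U_F\leq\sum_{i<n}i(i+1)$ and $\sum U_F\geq\sum_{i<n}i(i+1)-2K$. They contribute at most $2K$ to the third sum. The other covers contribute at most the sum of $i\,y(w_{i+1})$ over the exceptional positions, which is at most $2K+K$.
\end{proof}

\subsection{Variance of sums over tight covers}\label{sub:prekopa}
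We need to allow non-uniform linear extensions. Let $Q$ be a poset with $N$ elements, which carry positive masses $m_u$ with sum $n$. For a linear extension $b$ of $Q$, set $M_l=m_{b_1}+\cdots+m_{b_l}$. We give to $b$ a probability proportional to $\prod_{l=1}^N M_l^{-1}$. When all the masses are $1$, this is the uniform law.

\begin{lemma}\label{lem:prekopa}
Let $a$ be a real function on the covers of $Q$, extended by $0$ to the other pairs, and $A=\sum_lM_l\,a(b_l,b_{l+1})$. If $a\geq0$, then
\begin{equation}
\var(A)\leq\E\left[\sum_lM_lM_{l+1}\,a(b_l,b_{l+2})^2\right].\label{eq:var1}
\end{equation}
Whatever the sign of $a$,
\begin{equation}
\var(A)\leq4n\,\E\left[\sum_lM_l\,a(b_l,b_{l+1})^2\right].\label{eq:var2}
\end{equation}
If $a=1$ on all the covers, then $\E[A]\leq\sum_um_u\,\delta(u)$.
\end{lemma}

\begin{proof}
Take a random point $x$ with density proportional to $\exp(-\sum_um_ux_u)$ on the cone
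$$\mathcal C=\{x\in\R_+^Q\ :\ x_u\geq x_v\text{ whenever }u\lessdot v\}.$$
Sorting the coordinates in decreasing order yields a linear extension $b$, and gaps $g_l=x_{b_l}-x_{b_{l+1}}$, with $g_N=x_{b_N}$. Since $\sum_um_ux_u=\sum_lM_lg_l$, the extension $b$ has the prescribed law, and conditionally on $b$ the gaps are independent exponential variables with rates $M_l$.

Suppose $a\geq0$, and for $t\geq0$ set
$$\Phi(t)=\PP[x_u-x_v\geq t\,a(u,v)\text{ for all covers }(u,v)].$$
The constraints define a convex set of pairs $(x,t)$. By the Pr\'ekopa theorem \cite{Pre73}, the marginals of a log-concave function are log-concave, so $\Phi$ is log-concave.

We now condition on $b$. The constraints from the tight covers hold with probability $\e^{-tA}$. The constraint from a cover $(b_l,b_{l+2})$ fails with probability at most $\frac{t^2}{2}M_lM_{l+1}\,a(b_l,b_{l+2})^2$. Every other constraint involves at least three gaps, and fails with probability $O(t^3)$ as $t\to0$, the poset being fixed. Thus, if $G$ is the sum in the right-hand side of \eqref{eq:var1},
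$$\E[\e^{-tA}]-\frac{t^2}{2}\,\E[G]-O(t^3)\leq\Phi(t)\leq\E[\e^{-tA}].$$
It follows that $\Phi'(0)=-\E[A]$, and by log-concavity $\Phi(t)\leq\e^{-t\E[A]}$. Comparing the terms of order $t^2$ gives \eqref{eq:var1}.

If $(b_l,b_{l+2})$ is a cover, then $b_{l+1}$ is incomparable with $b_l$ or with $b_{l+2}$. Exchange it with such a neighbor; we get an extension $b'$ in which the cover is tight. In the first case only $M_l$ changes, and in the second case only $M_{l+1}$ changes. In both cases the product $\PP[b]\,M_lM_{l+1}$ is preserved. One of its two factors $M$ is the weight of the tight cover in $b'$, and we bound the other by $n$. Each tight cover of each $b'$ is obtained at most twice, so
$$\E[G]\leq2n\,\E\left[\sum_lM_l\,a(b_l,b_{l+1})^2\right].$$
Applying this to the positive and negative parts of $a$ gives \eqref{eq:var2}.

Finally, if $a=1$, then the translated cone $\mathcal C+t\delta$ satisfies all the constraints. So $\Phi(t)\geq\exp(-t\sum_um_u\delta(u))$, and we differentiate at $0$.
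\end{proof}

Let $s$ be a set of pairwise disjoint covers of $P$ which are simultaneously tight in some linear extension. We denote by $\PP_s$ the law on linear extensions of $P$ proportional to $\prod_{F\in s}U_F(w)$, and we use the index $s$ for the corresponding moments.

Let $P/s$ be the poset obtained by merging each $F\in s$ into one element of mass $2$, the other elements having mass $1$. Its linear extensions are those of $P$ in which all the covers in $s$ are tight. The numbers $M_l$ are then the integers $1,\ldots,n$, except the positions of these covers. Therefore, \emph{$\PP_s$ is the law of Lemma \ref{lem:prekopa} for $Q=P/s$}.

We shall use twice the following observation. If $(b_l,b_{l+2})$ is a cover of $P/s$, then $b_{l+1}$ is incomparable with one of its two neighbors, so
\begin{equation}
M_l\text{ or }M_{l+1}\text{ is a jump of }w.\label{eq:jump}
\end{equation}
As $M_{l+1}\leq3M_l$, the sum of $M_lM_{l+1}$ over these indices $l$ is at most $6\sum_ii^2j_i\leq12K$. Write $F\perp s$ if the cover $F$ is disjoint from all the covers in $s$, and set $L_s=\sum_{F\perp s}U_F$. Since $y_F\leq n$, Lemma \ref{lem:prekopa} gives, for any real numbers $a_F$,
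\begin{equation}
\var_s(L_s)\leq12\,n^2K\qquad;\qquad\var_s\left(\sum_{F\perp s}a_FU_F\right)\leq4n^2\sum_{F\perp s}a_F^2\,\E_s[U_F].\label{eq:contracted}
\end{equation}

\subsection{Concentration of sums over triples}\label{sub:triples}
For $i\leq n-2$, the \emph{$i$-th window} of $w$ is the poset induced on $\{w_i,w_{i+1},w_{i+2}\}$. There are three connected posets with three elements: the chain, the poset $\vee$ (one element below two incomparable ones), and its dual $\wedge$.

\begin{proposition}\label{prop:concentration}
Fix one of these three posets, and let $Y$ be the sum of $i(i+1)$ over the indices $i$ whose window is isomorphic to it. If $J=K/n^2\geq1$, then
$$\E\big|Y-\E[Y]\big|\leq CK\,J^{-1/6}.$$
\end{proposition}

The idea is to sample a set $s$ of tight covers of $w$, and to estimate $Y$ from the letters next to them. This estimator is a sum over tight covers of $P/s$, so it is nearly determined by $s$. On the other hand, \eqref{eq:contracted} implies that $s$ carries little information on $Y$.

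\begin{proof}
\emph{Step 1: reduction.} For a cover $F=(u,v)$ tight at position $i$, we define $\varphi_F(w)$ according to the chosen poset:
\begin{itemize}
\item for the chain, $\varphi_F=i+1$ if $v<w_{i+2}$;
\item for $\vee$, $\varphi_F=i+1$ if $u<w_{i+2}$ and $w_{i+2}$ is incomparable with $v$;
\item for $\wedge$, $\varphi_F=i-1$ if $w_{i-1}<v$ and $w_{i-1}$ is incomparable with $u$.
\end{itemize}
In all other situations, $\varphi_F=0$. Then $Y=\sum_FU_F\,\varphi_F/y_F$ and $0\leq\varphi_F\leq y_F$. Set $\psi_F=\varphi_F/y_F-1$ for the chain, $\psi_F=\varphi_F/y_F$ for the two other posets, and $Y'=\sum_FU_F\psi_F$. We have
\begin{equation}
|\psi_F|\leq1\qquad;\qquad|Y'|\leq\sum_FU_F|\psi_F|\leq CK.\label{eq:psi}
\end{equation}
For $\vee$ and $\wedge$, this follows from Lemma \ref{lem:deterministic}, because these windows contain a jump. For the chain, a cover tight at $i$ contributes $i\,(y(w_{i+1})-(i+1))$, plus $i(i+1)$ if $i+1$ is a jump or is equal to $n$; we use Lemma \ref{lem:deterministic} and $n^2\leq K$.

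The difference $Y-Y'$ is $0$ or $L_\emptyset$, and $\var(L_\emptyset)\leq12K^2/J$. Hence it suffices to prove the estimate for $Y'$. We set
$$p=J^{-2/3}\qquad;\qquad m=\lceil pn\rceil\qquad;\qquad\varepsilon=J^{-1/6}=p\sqrt J=(pJ)^{-1/2}.$$
Since $J\leq n$, we have $pn\leq m\leq2pn$.
\medskip

\emph{Step 2: two sampling procedures.} Let $\Pi$ be the following Markov kernel on pairs $(w,s)$. It keeps $w$, it adds a cover $F\perp s$ to $s$ with probability $U_F(w)/n^3$, and it does nothing with the remaining probability $1-L_s(w)/n^3\geq\frac12$. Let $\mu$ be the law obtained after $m$ steps, starting from a uniform $w$ and $s=\emptyset$.

We also consider a Markov chain $(s_t)$ on sets alone, with $s_0=\emptyset$. From $s$, it moves to $s\cup\{F\}$ with probability $\E_s[U_F]/n^3$ for each $F\perp s$, and otherwise it stays at $s$. Let $\nu_t$ be the law of $(w,s_t)$ when $w$ has conditional law $\PP_{s_t}$, and $\nu=\nu_m$.

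By the identity $\E_s[U_F]\,\PP_{s\cup\{F\}}[w]=U_F(w)\,\PP_s[w]$, the measures $\nu_{t+1}$ and $\nu_t\Pi$ are given by the same formula, with one exception. The holding factor is $1-\E_s[L_s]/n^3$ in the former, and $1-L_s(w)/n^3$ in the latter. By \eqref{eq:contracted}, $\E_s|L_s-\E_s[L_s]|\leq Cn^2\sqrt J$. By the third inequality of Lemma \ref{lem:deterministic}, $|L_s-\E_s[L_s]|\leq10K$. So,
$$\|\nu_{t+1}-\nu_t\Pi\|_1\leq\frac{C\sqrt J}{n}\qquad;\qquad\nu_{t+1}\leq\left(1+\frac{20J}{n}\right)\nu_t\Pi.$$
After $m$ steps, we get
\begin{equation}
\|\nu-\mu\|_1\leq C\varepsilon\qquad;\qquad\nu\leq\e^{CpJ}\mu.\label{eq:comparison}
\end{equation}

\emph{Step 3: the sample says little about $Y'$.} Set $z_s=\E_s[Y']$ and $c_F=\cov_s(Y',U_F)$. In this step, the sums run over the covers $F\perp s$ with $\E_s[U_F]>0$. We have $z_{s\cup\{F\}}-z_s=c_F/\E_s[U_F]$. The Cauchy--Schwarz inequality and \eqref{eq:contracted} with $a_F=c_F/\E_s[U_F]$ give
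$$\sum_F\frac{c_F^2}{\E_s[U_F]}\leq4n^2\,\var_s(Y')\leq Cn^2K^2.$$
Thus, an increment of $(z_{s_t})$ has conditional second moment at most $CK^2/n$. Its conditional mean is $n^{-3}\cov_s(Y',L_s)$, which is at most $CK\sqrt J/n$ in absolute value. Writing $(z_{s_t})$ as a martingale plus a drift, we obtain
\begin{equation}
\E_\nu\big|z_s-\E[Y']\big|\leq CK(\sqrt p+p\sqrt J)\leq CK\varepsilon.\label{eq:information}
\end{equation}

\emph{Step 4: an estimator of $Y'$.} Set $Z=\frac{n^3}{m}\sum_{F\in s}\psi_F(w)$. Under $\mu$ and given $w$, the set $s$ comes from $m$ independent draws. Each draw returns the cover $F$ with probability $U_F/n^3\leq1/n$, or returns nothing, and a cover is discarded if it meets a cover kept before.

Let $\widetilde Z$ be defined like $Z$, but with the discarded draws included. Given $w$, it has mean $Y'$, and by \eqref{eq:psi} its variance is at most $Cn^3K/m\leq CK^2\varepsilon^2$. A tight cover meets at most three tight covers, so a drawn cover is discarded with probability at most $3m/n$. Hence $\E|\widetilde Z-Z|\leq CpK$, and
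\begin{equation}
\E_\mu|Z-Y'|\leq CK\varepsilon.\label{eq:estimator}
\end{equation}

\emph{Step 5: the sample nearly determines the estimator.} For fixed $s$, the sum $\sum_{F\in s}\varphi_F/y_F$ has the form $\sum_lM_l\,a(b_l,b_{l+1})$ on $P/s$. Indeed, $\varphi_F$ is either $0$ or the number $M_l$ attached to the gap that follows the block $F$ (that precedes it, in the case of $\wedge$). Which of the two occurs depends only on the neighboring block, and if $\varphi_F\neq0$, then the two blocks form a cover of $P/s$. The value of $a$ on this cover is $1/y_F$.

We apply \eqref{eq:var1}. A cover $F\in s$ at position $i$ yields at most one term, which is bounded by $(i+1)(i+3)/y_F^2\leq2$. By \eqref{eq:jump}, this term vanishes unless $i$ is within distance $3$ of a jump. If $D(w,s)$ is the number of covers of $s$ at such positions, we get
$$\var_s(Z)\leq\frac{2n^6}{m^2}\,\E_s[D].$$
Under $\mu$ and given $w$, a draw falls at such a position with probability at most
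$$n^{-3}\sum_{i\text{ within distance }3\text{ of a jump}}i\,y(w_{i+1})\leq\frac{CK}{n^3}=\frac{CJ}{n},$$
by Lemma \ref{lem:deterministic}. Therefore $\E_\mu[\e^D]\leq\e^{CpJ}$. By \eqref{eq:comparison} and the Jensen inequality, $\E_\nu[D]\leq\log\E_\nu[\e^D]\leq CpJ$. Consequently,
\begin{equation}
\E_\nu\big[(Z-\E_s[Z])^2\big]\leq\frac{Cn^4J}{p}=CK^2\varepsilon^2.\label{eq:determined}
\end{equation}

\emph{Step 6: conclusion.} We use the bounded distance $\rho(x,x')=\min(|x-x'|,K)$. By \eqref{eq:comparison}, \eqref{eq:estimator} and \eqref{eq:determined}, $\E_\nu[\rho(Y',\E_s[Z])]\leq CK\varepsilon$. Let $Y''$ be a copy of $Y'$ which is conditionally independent given $s$. As $|Y'|\leq CK$,
$$\E_\nu|Y'-z_s|\leq\E_\nu|Y'-Y''|\leq C\,\E_\nu[\rho(Y',Y'')]\leq CK\varepsilon.$$
With \eqref{eq:information}, this gives $\E_\nu|Y'-\E[Y']|\leq CK\varepsilon$. By \eqref{eq:psi} and \eqref{eq:comparison}, the same bound holds under $\mu$, for which $w$ is uniform.
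\end{proof}

\section{Normal approximation of the major index}

\subsection{Two-colorings and Stein's method}\label{sub:stein}
Consider a labeled poset with a coloring $\chi:P\to\{0,1\}$. We assume that the labels of color $0$ are smaller than the labels of color $1$, and that the maximal elements have color $0$. The constant coloring $\chi=0$ is always allowed. For $u\neq v$, set
$$\epsilon(u,v)=\mathrm{sgn}(\omega(u)-\omega(v))\qquad;\qquad\eta(u,v)=\epsilon(u,v)-\chi(u)+\chi(v).$$
Thus $\eta=\epsilon$ on pairs with the same color, and $\eta=0$ on the other pairs. Write $\eta_i=\eta(w_i,w_{i+1})$. Since $\chi(w_n)=0$, a summation by parts gives
$$2\,\maj(w)=\binom n2+\sum_{u\in P}\chi(u)+S,\qquad\text{with }S=\sum_{i=1}^{n-1}i\,\eta_i.$$
We set $\xi_i=\eta_i\,j_i$, and we split $S=X+R$ with $X=\sum_ii\,\xi_i$ and $R=\sum_ii\,\eta_i(1-j_i)$.

Let $\tau_i$ be the involution on linear extensions which exchanges $w_i$ and $w_{i+1}$ if $i$ is a jump, and which does nothing otherwise. It preserves the uniform law, and $\xi_i\circ\tau_i=-\xi_i$. We define
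$$\Delta_i=S-S\circ\tau_i\qquad;\qquad T=\frac12\sum_{i=1}^{n-1}i\,\xi_i\,\Delta_i.$$
Only $\eta_{i-1}$, $\eta_i$ and $\eta_{i+1}$ are modified by $\tau_i$, so $|\Delta_i|\leq6i$.

\begin{lemma}\label{lem:stein}
We have $4\sigma^2=\E[T]+\cov(R,S)$, and if $\sigma>0$, then
$$\dW(\maj^*,\gauss)\leq C\left(\frac{\E|T-\E[T]|}{\sigma^2}+\frac{\sqrt{\var(R)}}{\sigma}+\frac{nK}{\sigma^3}\right).$$
\end{lemma}

\begin{proof}
By antisymmetry, for any function $f$,
$$\E[Xf(S)]=\frac12\sum_ii\,\E\big[\xi_i\,(f(S)-f(S-\Delta_i))\big].$$
In particular $\E[X]=0$ and $\E[XS]=\E[T]$, which gives the variance formula.

Set $W=\maj^*=(X+R-\E[R])/2\sigma$. By Stein's lemma \cite[Lemma 2.4]{CGS11}, $\dW(W,\gauss)$ is at most the supremum of $|\E[f'(W)-Wf(W)]|$ over the functions with $\|f\|_\infty,\|f'\|_\infty,\|f''\|_\infty\leq2$. For such a function, the identity above and a Taylor expansion give
$$\left|\E[Wf(W)]-\frac{\E[Tf'(W)]}{4\sigma^2}\right|\leq\frac{\sqrt{\var(R)}}{\sigma}+\frac{C}{\sigma^3}\sum_ii^3\,\E[j_i].$$
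The last sum is at most $2nK$, and $|\E[T]-4\sigma^2|\leq2\sigma\sqrt{\var(R)}$.
\end{proof}

We now express $T$ in terms of windows. The quantity
$$\kappa(u,v,z)=\eta(u,v)+\eta(v,z)+\eta(z,u)=\epsilon(u,v)+\epsilon(v,z)+\epsilon(z,u)$$
is alternating and takes its values in $\{\pm1\}$. Expanding $\Delta_i$, we get
$$T=\sum_{i=1}^{n-1}i^2\xi_i^2+\sum_{i=1}^{n-2}\frac{i(i+1)}{2}\Big(\xi_i\,(\eta_{i+1}-\eta(w_i,w_{i+2}))+\xi_{i+1}\,(\eta_i-\eta(w_i,w_{i+2}))\Big).$$
Since $\xi_i^2=\xi_i\eta_i$ and $i^2=\binom i2+\binom{i+1}2$, this is equal to
\begin{equation}
T=\sum_{i=1}^{n-2}i(i+1)\,\theta_i+\binom n2\xi_{n-1}^2,\qquad\text{with }\theta_i=\kappa(w_i,w_{i+1},w_{i+2})\,\frac{\xi_i+\xi_{i+1}}{2}.\label{eq:kernel}
\end{equation}

Let $\overline\theta_i$ be the conditional expectation of $\theta_i$ given the letters outside the $i$-th window. It is the average of $\theta_i$ over the linear extensions of this window. The variables $\theta_i-\overline\theta_i$ and $\theta_l-\overline\theta_l$ are orthogonal if $|i-l|\geq3$, and $|\theta_i-\overline\theta_i|\leq2\max(j_i,j_{i+1})$. By Lemma \ref{lem:deterministic},
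\begin{equation}
\E\left[\Big(\sum_ii(i+1)\,(\theta_i-\overline\theta_i)\Big)^2\right]\leq Cn^2K.\label{eq:orthogonal}
\end{equation}

\begin{lemma}\label{lem:windows}
If the $i$-th window is an antichain, then $\overline\theta_i=\frac13$. Suppose moreover that the two elements of each cover have different colors. Then $\overline\theta_i=0$ for a chain, $\overline\theta_i=\frac12$ for $\vee$ and $\wedge$, and $\overline\theta_i=\frac13$ for a window with exactly one relation.
\end{lemma}

\begin{proof}
For an antichain, we average over the three cyclic rotations. They preserve $\kappa$, and the averages of $\xi_i$ and $\xi_{i+1}$ are both $\kappa/3$.

The covers of a window are covers of $P$, so under the second assumption $\eta$ vanishes on them. The case of a chain is clear. For $\vee$ and $\wedge$, the only incomparable pair is adjacent, so $\xi_i+\xi_{i+1}=\kappa$ and $\theta_i=\frac12$.

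Finally, suppose that $u<v$ is the only relation on $\{u,v,z\}$, and set $\kappa=\kappa(u,v,z)=\eta(v,z)+\eta(z,u)$. The orders $zuv$, $uvz$ and $uzv$ give to $2\theta_i$ the values $\kappa\,\eta(z,u)$, $\kappa\,\eta(v,z)$ and $\kappa^2$, whose sum is $2$.
\end{proof}

\subsection{Posets with the \texorpdfstring{$\delta$}{delta}-chain condition}\label{sub:proofA}
Suppose that $P$ satisfies the $\delta$-chain condition. As in \cite{Bra04}, we color $u$ by the parity of $\delta(u)$, and we choose a labeling $\omega$ in which the elements with even depth get the smallest labels. A cover $u\lessdot v$ then has $\omega(u)>\omega(v)$ if and only if $\delta(u)$ is odd. Therefore, $f\mapsto f+\lceil\delta/2\rceil$ is a bijection from the partitions for a natural labeling to the $(P,\omega)$-partitions. By \eqref{eq:stanley}, the change of labeling only translates the distribution of the major index, and we can work with $\omega$.

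The two elements of each cover have different colors, so $R=0$. If $n-1$ is a jump, then $w_{n-1}$ and $w_n$ are both maximal, so $\xi_{n-1}^2=j_{n-1}$. We obtain the exact formula
\begin{equation}
4\sigma^2=\sum_{i=1}^{n-2}i(i+1)\,\E[\overline\theta_i]+\binom n2\E[j_{n-1}].\label{eq:exact}
\end{equation}

\begin{example}
For the zigzag with four elements, $\E[\overline\theta_1]=\E[\overline\theta_2]=\frac25$ and $\E[j_3]=\frac45$. Hence $\sigma^2=2$, which is the variance of the uniform law on $\{0,\ldots,4\}$. For an antichain, we recover the classical value $\sigma^2=n(n-1)(2n+5)/72$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main:symmetric}]
By Lemma \ref{lem:windows}, $\frac16(j_i+j_{i+1})\leq\overline\theta_i\leq\frac12(j_i+j_{i+1})$. Setting $V=\sum_ii^2\,\E[j_i]$, we deduce from \eqref{eq:exact} that $V/12\leq\sigma^2\leq V/4\leq K/2$.

Let us bound $V$ from below. Write $y_i=y(w_i)\geq i$. If $i$ is not a jump, then $y_{i+1}=y_i+1$. On the other hand, $j_i\,(y_{i+1}^2-y_i^2)$ is antisymmetric under $\tau_i$. Hence,
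$$\E[y_{i+1}^2-y_i^2]=\E[(1-j_i)(2y_i+1)]\geq(i+1)^2-i^2-3\,\E[j_iy_i].$$
We multiply by $i$ and sum over $i<n$. Since $y_n=n$, this gives
\begin{equation}
\sum_{u\in P}y(u)^2-\sum_{i=1}^ni^2\leq3\sum_ii\,\E[j_iy_i]\leq3\,\Big(V\sum_i\E[j_iy_i^2]\Big)^{1/2}.\label{eq:lower}
\end{equation}
Set $k=n-H$. The values of $y$ on $\Gamma$ are $k+1,\ldots,n$, and $y\geq k+1$ everywhere, so $K\geq k(k+1)^2$. The left-hand side of \eqref{eq:lower} is thus $K-\sum_{i\leq k}i^2\geq2K/3$.

If $i$ is a jump and $w_i\in\Gamma$, then $w_{i+1}\notin\Gamma$ and $y_i\leq i+k\leq2y_{i+1}$. Therefore $\sum_ij_iy_i^2\leq K+4K$. Now \eqref{eq:lower} gives $V\geq4K/405$, whence $\sigma^2\geq K/1215$.

For the normal approximation, we may assume that $J=K/n^2\geq1$, because the distance is always at most $2$. By Lemma \ref{lem:windows},
$$\overline\theta_i=\frac13-\frac13\,\one_{\text{chain}}+\frac16\,\one_\vee+\frac16\,\one_\wedge,$$
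where the indicators refer to the $i$-th window. Equations \eqref{eq:kernel} and \eqref{eq:orthogonal} and Proposition \ref{prop:concentration} yield
$$\E|T-\E[T]|\leq C\big(KJ^{-1/6}+n\sqrt K+n^2\big)\leq CKJ^{-1/6}.$$
By Lemma \ref{lem:stein}, $\dW(\maj^*,\gauss)\leq C(J^{-1/6}+J^{-1/2})\leq C(n/\sigma)^{1/3}$.
\end{proof}

\subsection{Young diagrams of arbitrary dimension}\label{sub:proofB}
\begin{proof}[Proof of Theorem \ref{main:young}]
The depth of a cell $x\in\lambda$ is $|x|=x_1+\cdots+x_d$, so the $\delta$-chain condition holds. Set $r=\aft(\lambda)$, and suppose that the first axis contains $n-r$ cells.

If a cell $x$ is on no axis, then $|x|=\alpha+\beta$ with $\alpha,\beta\geq1$, where $\alpha$ is one of its coordinates. The box between $0$ and $x$ is included in $\lambda$, so $n\geq(1+\alpha)(1+\beta)\geq2|x|$. A cell on an axis other than the first one also satisfies $|x|\leq n/2$. Thus, all the cells with depth larger than $n/2$ are on the first axis, and $p_j=1$ for $n/2<j<H$. This implies $K\geq(n-H)\,n^2/4$.

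Either $H=n-r$, or a deepest cell is on no axis. In the second case, $n\geq4$ and $n-H\geq n/2-1\geq r/4$. In both cases $K\geq rn^2/16$, and Theorem \ref{main:symmetric} gives the bound $Cr^{-1/6}$.

Suppose now that $r\geq1$ is fixed and that $n\to\infty$. The origin is always the last letter and never creates a descent, so we delete it. There remain a chain $A$ with $n-1-r$ cells on the first axis, and a poset $B$ with $r$ cells. The linear extensions of $\lambda\setminus\{0\}$ form a subset of those of the disjoint union $A\sqcup B$. A cell $x\in B$ has $x_1<r$, so this subset contains all the extensions whose last $r$ letters are in $A$. Its proportion therefore tends to $1$.

The left-hand side of \eqref{eq:stanley} is multiplicative under disjoint unions. So, the generating function of the major index on $A\sqcup B$ is that of $B$, multiplied by the Gaussian binomial coefficient $\binom{n-1}{r}_q$. The first factor has bounded degree, and the second one enumerates by size the partitions in an $r\times(n-1-r)$ rectangle. Hence $\maj(w)/n$ converges in law to a sum of $r$ independent uniform variables on $[0,1]$. These variables are uniformly bounded, so the means and variances converge as well.

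Finally, if $\aft(\lambda)$ does not tend to infinity, then it is constant along a subsequence, and along this subsequence there is no Gaussian limit.
\end{proof}

\subsection{Posets without long chains}\label{sub:proofC}
\begin{proof}[Proof of Theorem \ref{main:short}]
We keep the given labeling, and we take $\chi=0$. Lemma \ref{lem:prekopa} with unit masses gives
$$\sum_ii\,\E[1-j_i]\leq\sum_u\delta(u)\leq nH\qquad;\qquad\var(R)\leq4n^2H.$$
A window which is not an antichain has at most three linear extensions, and one of them has a tight cover. So the $i$-th window fails to be an antichain with probability at most $3\,\E[2-j_i-j_{i+1}]$. By Lemma \ref{lem:windows},
$$\sum_ii(i+1)\,\E\big|\overline\theta_i-\tfrac13\big|\leq Cn^2H.$$
With \eqref{eq:kernel}, \eqref{eq:orthogonal} and $K\leq n^3$, we obtain $\E|T-n^3/9|\leq Cn^{5/2}H^{1/2}$.

By Lemma \ref{lem:stein}, $|4\sigma^2-\E[T]|\leq4\sigma n\sqrt H$. This shows first that $\sigma\leq Cn^{3/2}$, and then the estimate of the variance. If $H/n$ is smaller than a suitable universal constant, then $\sigma^2\geq n^3/72$, and Lemma \ref{lem:stein} gives the bound $C\sqrt{H/n}$. Otherwise this bound is trivial.

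For the large deviations, fix $0<q<1$, and let $G_\omega(q)$ be the series \eqref{eq:stanley}. Let $G(q)$ be its value for a natural labeling. Every $(P,\omega)$-partition is a partition for a natural labeling, and adding $\delta$ to a partition for a natural labeling yields a $(P,\omega)$-partition. So,
$$q^{nH}\,G(q)\leq G_\omega(q)\leq G(q).$$
The values of $\E[q^{\maj(w)}]$ for two labelings thus differ by a factor at most $q^{-nH}$. Their average over the $n!$ labelings is $\E[q^{\maj(\pi)}]$, where $\pi$ is a uniform permutation of size $n$. The case $q>1$ follows by replacing $\omega$ with $n+1-\omega$, which changes $\maj$ into $\binom n2-\maj$. Therefore, for any real $h$,
$$\left|\log\E\big[\e^{h\,\maj(w)/n}\big]-\log\E\big[\e^{h\,\maj(\pi)/n}\big]\right|\leq|h|\,H.$$
We also have $|\E[\maj(w)]-\E[\maj(\pi)]|=\frac12|\E[R]|\leq nH$. For permutations, it is shown in \cite[Section 1.5]{MN22} that
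$$\log\E\big[\e^{h(\maj(\pi)-\E[\maj(\pi)])/n}\big]=n\int_0^1\log\frac{\sinh(th/2)}{th/2}\,dt+O(1).$$
If $H=o(n)$, then the same expansion holds for $w$, with a remainder $o(n)$. The integral is a smooth, even and strictly convex function of $h$, whose derivative has range $(-\frac14,\frac14)$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ98} ends the proof.
\end{proof}

\end{document}
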